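# Security of the Mirror protocol for semiquantum key distribution against general attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiquantum key distribution (SQKD) lets a quantum party share a secret key with a party that is limited to classical operations. The "Mirror protocol" is an SQKD protocol that can be built from present-day optics. However, it has been proved secure only asymptotically, and only against collective attacks that deliver at most one photon to the quantum party. Here we prove it composably secure against all attacks, for any finite number of rounds and any number of photons in both directions. For all observed statistics, our bound on the adversary's uncertainty is asymptotically exact. For laser pulses on a pure-loss line of one-way transmittance $\eta$, we find the exact key rate. At high loss it approaches about $0.122\,\eta^2$, more than nine times the value of the previous bound.

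## I. Introduction

Quantum key distribution (QKD) gives two parties, Alice and Bob, a key that is secret from an adversary, Eve, of unlimited power [1]. In semiquantum key distribution (SQKD), one of the parties may only reflect signals or operate on them in the computational basis [2].

The early SQKD protocols required the classical party to measure a photon and generate a new one, which exposes them to "tagging" attacks [3]. Boyer, Katz, Liss, and Mor [4] removed this operation by introducing the Mirror protocol. They proved it robust: an attack that causes no errors gives Eve no information. The protocol was later demonstrated experimentally [5], and key rates were estimated for a decoy-state variant [6]. The strongest security proof known to us is due to Krawec, Liss, and Mor [7], who bounded the asymptotic key rate in the presence of noise.

However, the proof in [7] assumes that Eve attacks the rounds independently and identically, that she sends at most one photon to Bob, and that the light occupies exactly two optical modes. Its authors left open the removal of these assumptions.

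We remove all three, without changing the quantum part of the protocol. We prove a composable finite-key bound against general attacks (Theorem 1), and show that no bound on Eve's uncertainty can be asymptotically better (Theorem 2). We then derive an explicit key-length formula (Theorem 3), which extends to inefficient detectors in the classical laboratory. Finally, we find the exact key rate for a laser source (Theorem 4).

Sec. II describes the protocol, and Sec. III describes Eve's general attack on it. Sec. IV contains the security analysis, Sec. V evaluates the key rates, and Sec. VI concludes. Logarithms are to base 2, $h$ is the binary entropy, and $[a]_+=\max\{a,0\}$.

## II. The Mirror protocol

A pulse consists of two modes, $0$ and $1$ (for example, two time-bins), each holding any number of photons. A mode may have internal degrees of freedom, such as frequency, provided that the devices treat all of them alike.

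We label each of Alice's four operations by the set $o\subseteq\{0,1\}$ of modes that she diverts to her detectors (Table I). She reflects the other modes. She chooses $o$ with probability $\pi_o>0$, where $\pi_{\{0\}}=\pi_{\{1\}}$. The set of her detectors that click is denoted by $j\subseteq o$. "SWAP-x" stands for either SWAP-10 or SWAP-01.

**Table I.** Alice's operations.

| Operation | $o$ | Raw key bit $z$ |
|---|---|---|
| CTRL | $\emptyset$ | none |
| SWAP-10 | $\{1\}$ | $0$ |
| SWAP-01 | $\{0\}$ | $1$ |
| SWAP-ALL | $\{0,1\}$ | none |

The protocol runs as follows.

1. In each of $N$ rounds, Bob sends a fixed pulse in the $|+\rangle$ mode, and Alice applies her operation. Bob measures the returning pulse in the computational basis ($\beta=Z$) or the Hadamard basis ($\beta=X$), with probability $\pi_\beta>0$. His result $b$ is a basis value or "loss". He replaces a double click by a uniformly random basis value.
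2. After all the rounds, they identify those in which Alice used SWAP-x and saw no click, while Bob used $Z$ and saw a click. Each such round becomes a *key round* with probability $\pi_{\rm key}\in(0,1)$, and its public *record* is $x=\mathrm{key}$. For every other round they publish $x=(o,j,\beta,b)$. We write $\mathbf x=(x_1,\dots,x_N)$.
3. Alice sends an error-correction syndrome and a verification hash of her raw key, using $L(\mathbf x)$ bits in total. They abort if the verification fails.
4. They hash the raw key to $\ell(\mathbf x)$ bits with a random linear function.

Only the classical processing differs from [4]. As in [7], rounds with mismatched bases are used for estimation.

The key is *$\varepsilon$-secret* if its joint state with Eve, including all public messages, is within trace distance $\varepsilon$ of the state in which the key is replaced by an independent uniform string of the same length. An abort counts as length zero. With a two-universal verification hash of $\lceil\log(1/\varepsilon_{\rm cor})\rceil$ bits, the protocol is then composably $(\varepsilon+\varepsilon_{\rm cor})$-secure [8].

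The devices are trusted, have no memory between rounds, and have no side channels. The mirror is perfect. All detectors are threshold detectors, which do not count photons. Alice's detectors are otherwise ideal, until Appendix E. Bob's two detectors have equal efficiencies and equal dark-count rates, and we count these imperfections as part of the channel.

## III. General attacks on the two-way channel

The usual reductions from general to collective attacks [9, 10] rely on a register in the sender's laboratory whose reduced state is fixed. The Mirror protocol does not provide one. Eve can supply Alice's input herself, and she can build it from the pulses that Alice returned earlier. Generalized entropy accumulation [11] allows such memory, but requires Eve to release each pulse before receiving the next.

We allow Eve any sequence of quantum operations between Alice's rounds, and any delay of the pulses sent to Bob. We first describe this attack in finite dimensions.

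**Bob's system.** There is a channel from the two-mode Fock space to $B=\mathbb C^2\oplus\mathbb C|\mathrm{loss}\rangle$ such that Bob's measurement, in either basis, is equivalent to this channel followed by the ideal measurement on $B$ [12].

Internal degrees of freedom do not change this. On $n$ photons, the operator for "only detector $b$ clicks" is $|b\rangle\langle b|^{\otimes n}\otimes I_{\rm internal}$. We trace out the internal part and test whether the $n$ qubits lie in the symmetric subspace. If they do, we apply the channel of [12]. Otherwise, both bases give a double click, and we output a maximally mixed qubit.

Equal inefficiencies amount to a loss before this channel. Equal dark counts amount to a channel after it, which sometimes replaces the state by a maximally mixed qubit. We give all these channels to Eve. We denote Bob's projectors by $M_b$, and put $M=M_0+M_1=M_++M_-$.

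**Alice's system.** Let $\Pi_s$ project onto the pulses whose set of non-empty modes is exactly $s\subseteq\{0,1\}$. Let $S_o$ swap the modes in $o$ into Alice's initially empty probe. Alice's round is equivalent to the isometry

$$K=\sum_{o,s}\sqrt{\pi_o}\,|o,\,o\cap s\rangle_A\otimes S_o\Pi_s ,\tag{1}$$

followed by a measurement of the nine-dimensional register $A$ in the basis $\{|o,j\rangle\}$.

The operator $S_o\Pi_s$ depends on $o$ only through $j=o\cap s$, and its ranges for different pairs $(s,j)$ are orthogonal. Therefore, an input $\tau$ leaves $A$ in the state $\sum_s\mathrm{Tr}(\tau\Pi_s)\,\omega_s$, where

$$\omega_s=\sum_{j\subseteq s}|\omega_{s,j}\rangle\langle\omega_{s,j}|,\qquad |\omega_{s,j}\rangle=\sum_{o:\ o\cap s=j}\sqrt{\pi_o}\,|o,j\rangle .\tag{2}$$

Let $\mathcal W$ be the convex hull of the four states $\omega_s$. Every attack on a single round yields a state in the compact convex set

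$$\mathcal S=\{\rho_{AB}:\ \rho_A\in\mathcal W\}.\tag{3}$$

**The records.** Nothing is announced during the quantum rounds, so all measurements may be postponed to the end. A general attack thus produces a state $\rho^{(N)}$ on $(AB)^{\otimes N}$.

Write $|0\rangle_A=|\{1\},\emptyset\rangle$ and $|1\rangle_A=|\{0\},\emptyset\rangle$, and put $P=(|0\rangle\langle0|+|1\rangle\langle1|)_A\otimes M$. The record of a round is the result of a measurement $\{G_x\}$ on $AB$. Here $G_{\rm key}=\pi_Z\pi_{\rm key}P$, and $G_{(o,j,\beta,b)}=\pi_\beta|o,j\rangle\langle o,j|\otimes M_b$, with an extra factor $1-\pi_{\rm key}$ for the results that could have been key rounds. We put

$$p_\rho(x)=\mathrm{Tr}\,\rho G_x,\qquad \rho^{\rm key}=G_{\rm key}^{1/2}\,\rho\,G_{\rm key}^{1/2}.\tag{4}$$

The *key space* is the range of $G_{\rm key}$. On this space, $\mathcal Z$ denotes the channel that dephases Alice's bit $z$.

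## IV. Security analysis

### A. A finite-key bound

We assign a score $f(x)$ to each record, and take the total score as the key length, up to corrections. Such scores are used in quantum probability estimation [13] and in the $f$-weighted entropies of van Himbeeck and Brown (see [10]). We show that, for the Mirror protocol, a single-round condition suffices.

For a positive definite operator $\sigma$ and $\gamma\in(0,\tfrac12]$, define

$$J_\gamma(\sigma)=\mathcal Z(\sigma)^{\gamma/2}\,\sigma^{-\gamma}\,\mathcal Z(\sigma)^{\gamma/2}.\tag{5}$$

**Theorem 1.** *Fix, before the run, $\gamma\in(0,\frac12]$, an operator $\sigma>0$ on the key space, and a real function $f$, such that every $\rho\in\mathcal S$ satisfies*

$$\sum_{x\ne\rm key}2^{\gamma f(x)}p_\rho(x)+2^{\gamma f(\rm key)}\,\mathrm{Tr}\big[\rho^{\rm key}J_\gamma(\sigma)\big]\le1 .\tag{6}$$

*Then, for every $N$ and every attack, the key is $\varepsilon$-secret if*

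$$\ell(\mathbf x)=\Big\lfloor\sum_{i=1}^N f(x_i)-L(\mathbf x)-\frac1\gamma\log\frac1\varepsilon\Big\rfloor_+ .\tag{7}$$

We use two lemmas, proved in Appendices A and B. The first deals with Eve's adaptivity. It follows the duality argument that Kitaev used for coin flipping (see Gutoski and Watrous [14]).

**Lemma 1.** *If $Y\ge0$ acts on $AB$ and $\mathrm{Tr}\,\rho Y\le1$ for all $\rho\in\mathcal S$, then $\mathrm{Tr}\,\rho^{(N)}Y^{\otimes N}\le1$ for every attack.*

The second bounds Eve's knowledge by an expression that is linear in the state. Put $\alpha=1/(1-\gamma)\in(1,2]$, and let $\|\cdot\|_\alpha$ be the Schatten norm.

**Lemma 2.** *Let $\{P_z\}$ be a projective measurement on a finite-dimensional system $Q$, and let $\mathcal Z(\cdot)=\sum_zP_z\cdot P_z$. Let $|\Psi\rangle_{QE}$ be a nonzero vector with reduced operator $\tau$ on $Q$, and let $\tau_{zE}$ be the classical-quantum operator obtained by measuring $Q$. For every $\sigma>0$ on $Q$, there is a state $\varsigma_E$, with the same support as $\tau_E$, such that*

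$$\big\|\varsigma_E^{-\gamma/2}\,\tau_{zE}\,\varsigma_E^{-\gamma/2}\big\|_\alpha\le\mathrm{Tr}\,\tau J_\gamma(\sigma).\tag{8}$$

We also use the privacy amplification theorem of Dupuis [15, Lemma 6 and Theorem 8]. Suppose that $z$ is hashed to $\ell$ bits by a public random function with collision probability $2^{-\ell}$. Then, for any state $\varsigma_E$ whose support contains that of $\tau_E$, the average trace distance from an ideal key is at most

$$2^{\gamma\ell}\,\big\|\varsigma_E^{-\gamma/2}\,\tau_{zE}\,\varsigma_E^{-\gamma/2}\big\|_\alpha .\tag{9}$$

By homogeneity, this also holds for non-normalized $\tau_{zE}$.

*Proof of Theorem 1.* Fix a transcript $\mathbf x$ with $n$ key rounds. Let $\tau^{\mathbf x}$ be the non-normalized state of their systems $AB$. It is obtained from $\rho^{(N)}$ by applying $G_{x_i}^{1/2}$ in every round and tracing out the non-key rounds. We may give Eve a purification of $\tau^{\mathbf x}$.

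Apply Lemma 2 with $\sigma^{\otimes n}$, noting that $J_\gamma(\sigma^{\otimes n})=J_\gamma(\sigma)^{\otimes n}$.

For fixed public randomness, the message of Step 3 is an $L$-bit function of the raw key. We add it to Eve's system and replace $\varsigma_E$ by $2^{-L}I\otimes\varsigma_E$. This multiplies the norm in (8) by $2^{\gamma L}$. We then keep only the part in which the verification succeeds. This gives a smaller positive operator, so it cannot increase the norm.

A transcript with $\ell(\mathbf x)=0$ contributes nothing to the trace distance. By (9) and (7), any other transcript contributes at most

$$2^{\gamma(\ell+L)}\,\mathrm{Tr}\,\tau^{\mathbf x}J_\gamma(\sigma)^{\otimes n}\le\varepsilon\,2^{\gamma\sum_if(x_i)}\,\mathrm{Tr}\,\tau^{\mathbf x}J_\gamma(\sigma)^{\otimes n}.$$

The sum of the right-hand side over all $\mathbf x$ is $\varepsilon\,\mathrm{Tr}\,\rho^{(N)}Y^{\otimes N}$, where

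$$Y=\sum_{x\ne\rm key}2^{\gamma f(x)}G_x+2^{\gamma f(\rm key)}\,G_{\rm key}^{1/2}J_\gamma(\sigma)G_{\rm key}^{1/2}.\tag{10}$$

Condition (6) is the hypothesis of Lemma 1 for this $Y$. Hence the sum is at most $\varepsilon$. ∎

### B. The bound is asymptotically exact

Let $H(\tau)=-\mathrm{Tr}\,\tau\log\tau$ and $g(\tau)=H(\mathcal Z(\tau))-H(\tau)$. If Eve holds a purification of $\rho$, then $g(\rho^{\rm key})$ is the probability of a key round times her conditional entropy of $z$ in that round [16]. For statistics $p$ that arise from some state in $\mathcal S$, define

$$r(p)=\min\{g(\rho^{\rm key}):\ \rho\in\mathcal S,\ p_\rho=p\}.\tag{11}$$

This is a convex optimization over $27\times27$ matrices.

**Theorem 2.** *(a) For every such $p$ and every $\theta>0$, there are a function $f_0$ and a constant $C$ with $\sum_xp(x)f_0(x)\ge r(p)-\theta$ and with the following property. For all $\varepsilon\in(0,1)$ and $N\ge4\log(1/\varepsilon)$, a key of length*

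$$\Big\lfloor\sum_if_0(x_i)-L(\mathbf x)-C\sqrt{N\log(1/\varepsilon)}\Big\rfloor_+$$

*is $\varepsilon$-secret against every attack.*

*(b) There is a collective attack with statistics $p$, sending at most one photon to Bob, with the following property. Every $\varepsilon$-secret key of at most $N$ bits, computed from Alice's raw key and the public data, has expected length at most $Nr(p)+2\varepsilon(N+1)+2$.*

The proof is in Appendix C. On an honest memoryless channel with statistics $p$, optimal error correction therefore gives the asymptotic key rate

$$r(p)-p(\mathrm{key})\,H(z|b),\tag{12}$$

where $H(z|b)$ is the conditional Shannon entropy in a key round. This is the Devetak–Winter rate [17] of the best collective attack.

The attack in part (b) belongs to the class treated in [7]. Thus, the restrictions on Eve made there do not affect the asymptotic rate, and $r(p)$ is at least as large as any entropy bound that is valid for that class.

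### C. An explicit key length

We now give a score that requires no numerical optimization. It uses the probabilities in Table II. Put $k=k_++k_-$ and $\Gamma=2\pi_{\{0\}}\pi_Z\pi_{\rm key}$, so that $p(\mathrm{key})=\Gamma k$. Biased choices bring $\Gamma$ arbitrarily close to $1$.

**Table II.** Probabilities conditioned on Alice's operation and on Bob using the Hadamard basis.

| Symbol | Operation | Alice's result | Bob's result |
|---|---|---|---|
| $c_\pm$ | CTRL | none | $\pm$ |
| $k_\pm$ | SWAP-x | no click | $\pm$ |
| $v_\pm$ | SWAP-ALL | no click | $\pm$ |
| $\delta$ | SWAP-ALL | two clicks | any |

Define

$$\Delta=k_++\tfrac14\big(\sqrt{c_-}+\sqrt{v_-}+\sqrt\delta\big)^2-\tfrac14\big[\sqrt{c_+}-\sqrt{v_+}-\sqrt\delta\big]_+^2 .\tag{13}$$

For positive weights with $a_1+a_2+a_3=a_1'+a_2'+a_3'=1$, define also

$$\Delta_{\rm lin}=k_++\frac14\Big(\frac{c_-}{a_1}+\frac{v_-}{a_2}+\frac\delta{a_3}\Big)-\frac{a_1'}4\Big(c_+-\frac{v_+}{a_2'}-\frac\delta{a_3'}\Big).\tag{14}$$

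The inequality $(\sum_iu_i)^2\le\sum_iu_i^2/a_i$, used once with each set of weights, gives $\Delta\le\Delta_{\rm lin}$. The infimum of $\Delta_{\rm lin}$ over the weights is $\Delta$.

If a record $x$ belongs to an event in Table II, let $\phi(x)$ be $\Gamma$ times that event's coefficient in (14), divided by the probability of choosing that operation and the Hadamard basis. Otherwise, let $\phi(x)=0$. Then $\sum_x\phi(x)p(x)=\Gamma\Delta_{\rm lin}$.

**Theorem 3.** *(a) If $k>0$, then $r(p)\ge\Gamma k\,[1-h(\min\{\Delta/k,\frac12\})]$.*

*(b) Fix the weights, $e\in(0,\frac12]$, and $\gamma\in(0,\frac12]$, such that $\nu=(\frac{1-e}e)^\gamma-1$ satisfies $\nu\phi(x)<1$ for all $x$. Let $n$ be the number of key rounds. Then the key is $\varepsilon$-secret against every attack if*

$$\ell=\Big\lfloor n\log[2(1-e)]+\frac1\gamma\sum_{i=1}^N\log[1-\nu\phi(x_i)]-L-\frac1\gamma\log\frac1\varepsilon\Big\rfloor_+ .\tag{15}$$

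The proof uses a linear relation between Alice's four operations. Such relations appear in [7], in the loss-tolerant protocol [18], and in coherent-one-way QKD [19].

*Proof.* Let $\rho\in\mathcal S$ have $\rho_A=\sum_sw_s\omega_s$, and let $|\Psi\rangle_{ABE}$ purify it. Put $\psi_o=\pi_o^{-1/2}\langle o,\emptyset|\Psi\rangle$. We denote these four vectors by $\psi_{\rm CTRL},\psi_0,\psi_1,\psi_{\rm ALL}$, in the order of Table I. By (2),

$$\langle\psi_o|\psi_{o'}\rangle=\sum_{s:\ s\cap(o\cup o')=\emptyset}w_s .\tag{16}$$

It follows that $d=\psi_{\rm CTRL}+\psi_{\rm ALL}-\psi_0-\psi_1$ has $\|d\|^2=w_{\{0,1\}}=\delta$.

Let $P_{\rm ph}=|+\rangle\langle+|_A\otimes M_-+|-\rangle\langle-|_A\otimes M_+$ be the phase-error projector. Then $\mathrm{Tr}\,\rho^{\rm key}P_{\rm ph}=\Gamma k_{\rm ph}$, where

$$\begin{aligned}k_{\rm ph}&=\tfrac14\|M_-(\psi_0+\psi_1)\|^2+\tfrac14\|M_+(\psi_0-\psi_1)\|^2\\&=k_++\tfrac14\|M_-(\psi_0+\psi_1)\|^2-\tfrac14\|M_+(\psi_0+\psi_1)\|^2 .\end{aligned}\tag{17}$$

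The second line is the parallelogram law. Substituting $\psi_0+\psi_1=\psi_{\rm CTRL}+\psi_{\rm ALL}-d$ and applying the triangle inequality gives $k_{\rm ph}\le\Delta$.

Now take $\sigma_e=(1-e)(P-P_{\rm ph})+eP_{\rm ph}$, for which $\mathcal Z(\sigma_e)=P/2$.

(a) Put $\Lambda(\sigma)=\log\sigma-\log\mathcal Z(\sigma)$. Monotonicity of the relative entropy under $\mathcal Z$ gives $g(\tau)\ge\mathrm{Tr}\,\tau\Lambda(\sigma)$. Thus,

$$g(\rho^{\rm key})\ge\Gamma\Big(k\log[2(1-e)]-k_{\rm ph}\log\frac{1-e}e\Big).\tag{18}$$

Use $k_{\rm ph}\le\Delta$, and let $e$ tend to $\min\{\Delta/k,\frac12\}$.

(b) We have $J_\gamma(\sigma_e)=[2(1-e)]^{-\gamma}(P+\nu P_{\rm ph})$. Take $f(\mathrm{key})=\log[2(1-e)]$, and $f(x)=\gamma^{-1}\log[1-\nu\phi(x)]$ for the other records. The left-hand side of (6) is then $1+\nu\Gamma(k_{\rm ph}-\Delta_{\rm lin})\le1$, so Theorem 1 applies. ∎

If none of the errors listed in [4] occurs, then $c_-=v_\pm=\delta=0$ and $M\psi_0+M\psi_1=M\psi_{\rm CTRL}$. Since there are no bit errors, this forces $k_+=c_+/4$. Hence $\Delta=0$, and we recover the robustness proved in [4].

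## V. Key rates

Let $\eta$ be the transmittance from Alice to Bob, including the efficiency of Bob's detectors. The examples below have no dark counts.

### A. Single photons

Let the forward transmittance be $\eta_f$. Suppose that Pauli noise causes error rates $e_Z$ in the raw key and $e_X\le\frac12$ in the CTRL rounds. Then $k_\pm=\eta_f\eta/4$, $c_-=2ke_X$, $c_+=2k(1-e_X)$, and $v_\pm=\delta=0$. Thus $\Delta=ke_X$.

Eve can reproduce these statistics by applying the same losses, together with independent bit and phase flips on the return path. This attack attains Theorem 3(a), so the rate (12) equals

$$\tfrac12\Gamma\eta_f\eta\,[1-h(e_X)-h(e_Z)].$$

For $e_X=e_Z$, the threshold is $11\%$, as in BB84. The formula of [7] gives the same value for these statistics. It now holds against general attacks.

### B. Laser pulses

Let Alice receive a coherent state with mean photon number $\lambda>0$ in each mode. Bob can compensate for the forward loss by adjusting his laser. Let the return channel be pure loss, with $0<\eta<1$. Put $q=\exp(-\lambda)$, $y=\exp(-\eta\lambda)$, and

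$$F=\frac{\sqrt{2q}\,(1-q)-(y-q)\sqrt{y+q}}{(1-y)\sqrt{1+y}},\qquad\bar F=\max\Big\{F,\frac1{\sqrt2}\Big\}.\tag{19}$$

**Theorem 4.** *For these statistics,*

$$r(p)=\Gamma\,q(1-y)\,[1-h(\bar F^2)].\tag{20}$$

*Moreover,*

$$\lim_{\eta\to0}\ \sup_\lambda\frac{r(p)}{\Gamma\eta^2}=\max_{0\le t\le4-2\sqrt2}t\,\big[1-h\big((1-t/4)^2\big)\big].\tag{21}$$

The proof is in Appendix D. There are no bit errors, so (20) is the key rate. By Theorem 2(b), no processing of this raw key can exceed it.

The maximum in (21) is about $0.122$, and it is reached near $t=\lambda/\eta=0.34$. Single photons with $\eta_f=\eta$ give $\Gamma\eta^2/2$. A laser without decoy states therefore achieves about a quarter of the single-photon rate.

For comparison, put $\lambda=t\eta$ in Theorem 1 of [7]. To leading order, it gives the rate $\Gamma t\eta^2[1-h(\sqrt t+t/2)]$ when $\sqrt t+t/2\le\frac12$, and zero otherwise. Since $1-h(e)\le(1-2e)^2$, this is at most $\Gamma\eta^2\,t(1-2\sqrt t-t)^2<0.013\,\Gamma\eta^2$. The exact rate is more than nine times larger.

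The quadratic scaling survives noise. With Pauli noise on the two modes and $\lambda=t\eta$, $t<1$, we have to leading order

$$k_\pm=t\eta^2/2,\quad c_-=2ke_X,\quad c_+=2k(1-e_X),\quad v_\pm=0,\quad\delta=tk.$$

Then (13) gives $\Delta/k\le e_X+\sqrt t+o(1)$. Taking $t$ to be a small constant yields a rate of order $\eta^2$ whenever $h(e_X)+h(e_Z)<1$. Thus, a laser tolerates the same error rates as single photons.

## VI. Conclusion

We have proved that the Mirror protocol is composably secure against general multi-photon attacks, and we have determined exactly how much secret entropy its raw key contains asymptotically. Security requires neither a trusted source nor photon counting, and Alice's detectors may be inefficient.

Our optimality statements concern the raw key and the records defined in Sec. II. Keeping separate statistics for Bob's double clicks might raise the rate, and so might noisy preprocessing or two-way error correction. A leaking mirror and mismatched detectors in Bob's laboratory are outside our model, and remain to be analyzed.

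## Appendix A: Proof for Lemma 1

Let $\rho$ range over all states of $AB$, $\omega$ over $\mathcal W$, and $T$ over Hermitian operators on $A$. The infimum over $T$ of $\mathrm{Tr}\,\rho(Y-T\otimes I)+\mathrm{Tr}\,T\omega$ is $\mathrm{Tr}\,\rho Y$ if $\rho_A=\omega$, and $-\infty$ otherwise. The expression is affine in $(\rho,\omega)$ and in $T$, and the domain of $(\rho,\omega)$ is compact and convex. Sion's minimax theorem [20] therefore gives

$$\inf_T\Big[\lambda_{\max}(Y-T\otimes I)+\max_{\omega\in\mathcal W}\mathrm{Tr}\,T\omega\Big]=\max_{\rho\in\mathcal S}\mathrm{Tr}\,\rho Y\le1 .$$

Adding a multiple of the identity to $T$ does not change the bracket. Hence, for any $\theta>0$, there is a $T$ with $Y\le T\otimes I$ and $\mathrm{Tr}\,T\omega\le1+\theta$ on $\mathcal W$. The first property implies $T\ge0$ and $Y^{\otimes N}\le T^{\otimes N}\otimes I$. The second implies $K^\dagger(T\otimes I)K\le(1+\theta)I$.

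Let $t_n$ be the expectation of $T^{\otimes n}$ on $A_1\cdots A_n$, with $t_0=1$. Later operations preserve the trace and do not act on these registers. So we may evaluate $t_n$ immediately after Alice's $n$th operation. If $\tau$ is the joint state of $A_1\cdots A_{n-1}$ and her $n$th input, then

$$t_n=\mathrm{Tr}\,\tau\big[T^{\otimes(n-1)}\otimes K^\dagger(T\otimes I)K\big]\le(1+\theta)\,t_{n-1}.$$

Thus $\mathrm{Tr}\,\rho^{(N)}Y^{\otimes N}\le t_N\le(1+\theta)^N$. Let $\theta\to0$. ∎

## Appendix B: Proof for Lemma 2

We use data processing for the sandwiched Rényi divergence [21]. For $\alpha>1$, $\kappa\ge0$, and $\sigma>0$, it states that

$$\big\|\mathcal Z(\sigma)^{-\gamma/2}\mathcal Z(\kappa)\mathcal Z(\sigma)^{-\gamma/2}\big\|_\alpha\le\big\|\sigma^{-\gamma/2}\kappa\,\sigma^{-\gamma/2}\big\|_\alpha .$$

Put $V=\mathcal Z(\sigma)^{-\gamma/2}\sigma^{\gamma/2}$. Since $\mathcal Z(\sigma)$ commutes with every $P_z$, the choice $\kappa=\sigma^{\gamma/2}U\sigma^{\gamma/2}$ gives

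$$\|\mathcal Z(VUV^\dagger)\|_\alpha\le\|U\|_\alpha\qquad\text{for all }U\ge0.\tag{B1}$$

Let $\Phi=V^{-1}\Psi$, so that $\|\Phi\|^2=\mathrm{Tr}\,\tau J_\gamma(\sigma)$. Let $\varsigma_Q$ and $\varsigma_E$ be the reduced states of $\Phi/\|\Phi\|$. The operator $V$ is invertible and acts only on $Q$, so $\varsigma_E$ has the same support as $\tau_E$.

By the Schmidt decomposition, the vector $\Theta=\varsigma_E^{-\gamma/2}\Phi$ has reduced operator $\|\Phi\|^2\varsigma_Q^{1-\gamma}=\|\Phi\|^2\varsigma_Q^{1/\alpha}$ on $Q$.

The block labelled $z$ in $\varsigma_E^{-\gamma/2}\tau_{zE}\,\varsigma_E^{-\gamma/2}$ is the reduced operator of $P_zV\Theta$ on $E$. It has the same nonzero eigenvalues as the reduced operator of that vector on $Q$. Therefore, the left-hand side of (8) equals

$$\|\Phi\|^2\,\big\|\mathcal Z(V\varsigma_Q^{1/\alpha}V^\dagger)\big\|_\alpha\le\|\Phi\|^2\,\big\|\varsigma_Q^{1/\alpha}\big\|_\alpha=\|\Phi\|^2,$$

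by (B1). ∎

## Appendix C: Proof for Theorem 2

**(a)** We first linearize $g$, following [16]. Let $\mathcal S_p=\{\rho\in\mathcal S:p_\rho=p\}$. For $\mu>0$, let $\rho_*$ minimize $g(\rho^{\rm key}+\mu I)$ over $\mathcal S_p$, and put $\sigma=\rho_*^{\rm key}+\mu I$.

The gradient of $g$ at $\sigma$ is $\Lambda=\Lambda(\sigma)$. Also, $\mathrm{Tr}\,\Lambda\le0$, by Fischer's inequality $\det\sigma\le\det\mathcal Z(\sigma)$. First-order optimality gives, for all $\rho\in\mathcal S_p$,

$$\mathrm{Tr}\,\rho^{\rm key}\Lambda\ge\mathrm{Tr}\,\rho_*^{\rm key}\Lambda=g(\sigma)-\mu\,\mathrm{Tr}\,\Lambda\ge g(\sigma).$$

By uniform continuity of $g$ on bounded sets, $g(\sigma)\ge r(p)-\theta/2$ for small $\mu$. Fix such a $\mu$.

The minimax theorem now gives

$$\sup_f\min_{\rho\in\mathcal S}\Big[\mathrm{Tr}\,\rho^{\rm key}\Lambda+\sum_xf(x)\big(p(x)-p_\rho(x)\big)\Big]=\min_{\rho\in\mathcal S_p}\mathrm{Tr}\,\rho^{\rm key}\Lambda .$$

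Take $f_0$ within $\theta/2$ of the supremum. After adding a suitable constant to $f_0$, we have $\sum_xf_0(x)p(x)\ge r(p)-\theta$, and

$$\sum_xf_0(x)p_\rho(x)\le\mathrm{Tr}\,\rho^{\rm key}\Lambda\qquad\text{for all }\rho\in\mathcal S.\tag{C1}$$

Let $Y(\gamma)$ be the operator (10) for $f_0$ and $\sigma$. It is smooth on $[0,\frac12]$, with $Y(0)=I$ and

$$Y'(0)=\ln2\,\Big(\sum_xf_0(x)G_x-G_{\rm key}^{1/2}\Lambda G_{\rm key}^{1/2}\Big).$$

By (C1) and Taylor's theorem, there is a constant $C_1$ with $\mathrm{Tr}\,\rho Y(\gamma)\le2^{C_1\gamma^2}$ for all $\rho\in\mathcal S$ and $\gamma\in[0,\frac12]$. Thus $f=f_0-C_1\gamma$ satisfies (6). Theorem 1 with $\gamma=\sqrt{\log(1/\varepsilon)/N}$ proves the claim, with $C=C_1+1$.

**(b)** Let $\rho$ attain (11), with $\rho_A=\sum_sw_s\omega_s$. Let $|s\rangle$ be the state with one photon in each mode of $s$. In every round, Eve sends Alice the first half of $\sum_s\sqrt{w_s}\,|s\rangle|s\rangle_E$. Alice's operation gives

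$$\sum_{s,\ j\subseteq s}\sqrt{w_s}\,|\omega_{s,j}\rangle_A\,|j\rangle_{\rm probe}\,|s\setminus j\rangle\,|s\rangle_E .$$

The probe only duplicates $j$, which Alice measures anyway, so we may omit it. The remaining vector purifies $\rho_A$, and Eve holds all of it except $A$. She applies an isometry that turns it into a purification of $\rho_{AB}$, and sends $B$ to Bob as the vacuum or a single photon.

The statistics are $p$, and Eve's conditional entropy of the raw key, given $\mathbf x$, is $Nr(p)$. Her conditional entropy of the final key is no larger. For an ideal key, this entropy would equal the expected length. The key register has dimension at most $2^{N+1}$, so the continuity bound for conditional entropy [22] shows that the two differ by at most $2\varepsilon(N+1)+2$. ∎

## Appendix D: Proof for Theorem 4

**The statistics.** Put $w=q(1-q)$. The SWAP-ALL rounds fix $w_\emptyset=q^2$, $w_{\{0\}}=w_{\{1\}}=w$, and $w_{\{0,1\}}=(1-q)^2$. Bob never sees a click in those rounds.

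In a SWAP-x round, Alice sees a click with probability $1-q$, and Bob independently sees one with probability $1-y$. His result is correct in the basis $Z$ and uniform in the basis $X$. Thus $k=q(1-y)$.

In a CTRL round, $c_+=1-y^2$ and $c_-=0$, and Bob's result in the basis $Z$ is uniform.

**Lower bound.** For any $\rho\in\mathcal S_p$, the vectors of Sec. IV C must satisfy

$$M\psi_{\rm ALL}=0,\quad M\psi_0=|0\rangle\xi_0,\quad M\psi_1=|1\rangle\xi_1,\quad M\psi_{\rm CTRL}=|+\rangle\zeta,\tag{D1}$$

for some vectors with $\|\xi_0\|^2=\|\xi_1\|^2=k$ and $\|\zeta\|^2=c_+$.

Put $\chi=\psi_0+\psi_1-2\psi_{\rm ALL}$ and $\chi'=\psi_{\rm CTRL}-\psi_{\rm ALL}$. By (16), $\|\chi\|^2=\langle\chi|\chi'\rangle=2w$ and $\|\chi'\|^2=1-q^2$. The lost parts $(I-M)\chi$ and $(I-M)\chi'$ thus have squared norms $2q(y-q)$ and $y^2-q^2$. Applying the Cauchy–Schwarz inequality to them gives

$$\Big|2w-\tfrac1{\sqrt2}\langle\xi_0+\xi_1|\zeta\rangle\Big|\le(y-q)\sqrt{2q(y+q)}=2w-F\sqrt{2kc_+}.\tag{D2}$$

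Hence $\|\xi_0+\xi_1\|\ge2F\sqrt k$. By (17), $k_{\rm ph}=k-\frac14\|\xi_0+\xi_1\|^2$, which is at most $k(1-F^2)$ when $F\ge0$. Now (18), together with $g\ge0$, shows that $r(p)$ is at least (20).

**A matching attack.** We can rewrite (19) as

$$F=\sqrt{\frac{2q}{1+y}}-\frac{(y-q)^2}{(1-y)\sqrt{1+y}\,\big(\sqrt{y+q}+\sqrt{2q}\big)},\tag{D3}$$

so $F\le1$. Choose real vectors $\xi_0,\xi_1$ of squared norm $k$, with $\langle\xi_0|\xi_1\rangle=(2\bar F^2-1)k$. Choose $\zeta$ of squared norm $c_+$, orthogonal to $\xi_0-\xi_1$, with

$$\tfrac1{\sqrt2}\langle\xi_0+\xi_1|\zeta\rangle=[F]_+\sqrt{2kc_+}.$$

This is possible because $[F]_+\le\bar F$, and it satisfies (D2).

Define the detected parts of the four vectors by (D1). In the basis $\psi_{\rm ALL},\ \psi_0-\psi_1,\ \chi,\ \chi'$, subtract their Gram matrix from the one required by (16). The difference is the direct sum of $q^2$, of $2(w-k)\ge0$, and of a $2\times2$ block that is positive semidefinite by (D2). It is therefore the Gram matrix of four vectors, which we use as the lost parts. This defines the block $j=\emptyset$ of $\rho$.

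For $j\ne\emptyset$, take the terms $w_s|\omega_{s,j}\rangle\langle\omega_{s,j}|$, and let Bob receive nothing, with one exception. When $s=\{0,1\}$ and $j=\{i\}$, he receives a photon in mode $1-i$ with probability $(1-y)/(1-q)\le1$.

The resulting state lies in $\mathcal S$ and has all the statistics listed above. Its normalized key state has eigenvalues $\bar F^2$ and $1-\bar F^2$, and its dephased version has entropy $1$. This proves (20).

**High loss.** Let $\eta\le\frac12$, and suppose that $r(p)>0$, so that $F>1/\sqrt2$. Then (D3) gives $q>\frac14$, and hence $y-q\ge q(1-\eta)\lambda\ge\lambda/8$. The denominator of the last term in (D3) is at most $4\eta\lambda$. Thus $F\le1-\lambda/(256\eta)$, which forces $t=\lambda/\eta<256$.

Uniformly in this range, $F=1-t/4+O(\eta)$ and $k=t\eta^2(1+O(\eta))$. This proves (21). ∎

## Appendix E: Inefficient detectors in Alice's laboratory

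Suppose that the click operator $D$ of each of Alice's detectors satisfies

$$\kappa(I-\Pi_{\rm vac})\le D\le I-\Pi_{\rm vac}$$

for a known $\kappa\in(0,1)$. The operator may otherwise be unknown. It may depend on photon number and frequency, and it may differ between the two detectors.

Let $m$ be the probability that both Alice and Bob see a click, given SWAP-x and the Hadamard basis. We show that *Theorem 3 remains valid if, in (13) and (14), we replace $\delta$ by $\delta/\kappa^2$ and add the term $(1-\kappa)m/\kappa$.*

Put $D_{\rm weak}=(I-\Pi_{\rm vac}-D)/(1-\kappa)$ and $D_{\rm sure}=I-\Pi_{\rm vac}-D_{\rm weak}$. Both are positive, and $D=D_{\rm sure}+\kappa D_{\rm weak}$. The detector is thus equivalent to a measurement with results "empty", "sure", and "weak", followed by a coin that turns "weak" into a click with probability $\kappa$.

Let $K$ store these results in $A$, and include the coins in the operators $G_x$. Let $\mathcal W$ be the closure of the set of states of $A$ that $K$ can produce. Then

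$$G_{\rm key}=\pi_Z\pi_{\rm key}\,[P+(1-\kappa)P_{\rm miss}],$$

where $P_{\rm miss}$ projects onto SWAP-x with result "weak" and a click for Bob. The proofs of Lemma 1, Theorem 1, and Theorem 2(a) use only that $K$ is a fixed isometry, that $A$ has finite dimension, and that $G_{\rm key}$ commutes with the measurement of $z$. They therefore apply unchanged.

Take $\sigma=\sigma_e\oplus P_{\rm miss}$. On the second summand, $J_\gamma=1\le(2e)^{-\gamma}$ and $\Lambda=0\ge\log(2e)$. The proof of Theorem 3 therefore goes through if every missed photon in a key round is counted as a phase error. By the coin construction, such rounds have probability at most $\Gamma(1-\kappa)m/\kappa$.

Finally, define the vectors $\psi_o$ using the result "empty" in all the diverted modes. Equations (16) and (17) then hold with the quantities of an ideal detector. The observed $c_\pm$ equal their ideal values, and the observed $k_+$, $v_\pm$, and $\delta/\kappa^2$ are at least their ideal values. Since $\Delta$ is nondecreasing in the latter quantities, the claim follows. ∎

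For the single photons of Sec. V A, $\delta=m=0$, so the rate is unchanged for every $\kappa>0$. For a laser with $\lambda=t\eta$ and detectors of efficiency $\kappa$, we have $\delta/\kappa^2=\lambda^2(1+o(1))$ and $m=O(\eta^3)$. Thus, the bound of Theorem 3(a) is unchanged to leading order.
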